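\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{defi}[theor]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}
\newtheorem{rems}[theor]{Remarks}
\newtheorem{Example}[theor]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
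\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\begin{document}

\title[The hyperbolic Ax-Lindemann-Weierstrass theorem]{An elementary proof of the hyperbolic Ax-Lindemann-Weierstrass theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

\subsection{Bi-algebraic subvarieties.}
Consider a holomorphic map $\pi$ between two complex algebraic varieties which is not itself algebraic. Such a map seldom takes an irreducible algebraic subvariety onto another one. When it does, both subvarieties are called \emph{bi-algebraic}. The \emph{Ax-Lindemann-Weierstra\ss{} property} asserts that these exceptions explain all algebraic relations on images: for every irreducible algebraic subvariety $Y$ of the source, the Zariski closure of $\pi(Y)$ is bi-algebraic.

\begin{Example}
The exponential map of an algebraic torus or of an abelian variety has this property, by theorems of Ax \cite{Ax1}, \cite{Ax2}. The Zariski closure of $\pi(Y)$ is then a coset of an algebraic subgroup.
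\end{Example}

\subsection{The hyperbolic Ax-Lindemann-Weierstra\ss{} theorem.}
This paper gives a short proof of the same property for arithmetic varieties. Let $\cD\subset\CC^N$ be a bounded symmetric domain in its Harish-Chandra realisation, and $\Gamma$ an arithmetic lattice in its group of biholomorphisms. The quotient $S=\Gamma\backslash\cD$ is a quasi-projective variety \cite{BB}. We write $\pi:\cD\to S$ for the quotient map.

\begin{defi}
An \emph{irreducible algebraic subvariety} of $\cD$ is an analytic irreducible component of the intersection of $\cD$ with an algebraic subset of $\CC^N$. Finite unions of these are the \emph{algebraic subvarieties} of $\cD$. A \emph{geodesic subdomain} is a closed connected totally geodesic complex submanifold of $\cD$. An irreducible closed algebraic subvariety of $S$ is \emph{weakly special} if it is the image of a geodesic subdomain.
\end{defi}

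When $\Gamma$ is torsion-free, the last condition means that the smooth locus of the subvariety is totally geodesic in $S$.

\begin{theor}[Klingler, Ullmo and Yafaev \cite{KUY}]\label{AL}\leavevmode
\begin{itemize}
\item[(i)] If $Y$ is an algebraic subvariety of $\cD$, the irreducible components of the Zariski closure of $\pi(Y)$ are weakly special.
\item[(ii)] If $V$ is a closed algebraic subvariety of $S$, the maximal irreducible algebraic subvarieties of $\cD$ lying in $\pi^{-1}V$ are exactly the irreducible components of the sets $\pi^{-1}V'$, where $V'$ runs through the maximal weakly special subvarieties of $V$.
\end{itemize}
\end{theor}

\begin{rems}\label{history}\leavevmode
\begin{itemize}
\item[(a)] The theorem was obtained by Pila for products of modular curves \cite{Pi}, by Ullmo and Yafaev for compact $S$ \cite{UY2}, and by Pila and Tsimerman for $\mathcal A_g$ \cite{PT}. That the bi-algebraic subvarieties of $S$ are the weakly special ones is proved in \cite{UY1}. The general proof in \cite{KUY} combines toroidal compactifications, definability of $\pi$ on a fundamental set, volume estimates, the Pila-Wilkie counting theorem and the monodromy theorem of Deligne and Andr\'e \cite{An}. The stronger Ax-Schanuel theorem of Mok, Pila and Tsimerman \cite{MPT} rests on the same tools.

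\item[(b)] The simplest route known so far, and the work closest to this paper, is due to Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}; see also Chiu \cite{Ch} and Bakker-Tsimerman \cite{BT}. It replaces point counting by an Ax-Schanuel theorem for flat principal bundles with sparse differential Galois group. To reach Theorem~\ref{AL} from there one needs three further inputs. The flat bundle and its map to the compact dual must be algebraic, which comes from the theorems of Deligne and Schmid \cite{De}, \cite{Sch} or from o-minimality \cite{Sca}. The Galois group must be the Zariski closure of the monodromy, which comes from regular singularities or from the definable Chow theorem. Finally the monodromy must be related to weakly special subvarieties, which is the theorem of Deligne and Andr\'e.

\item[(c)] There are differential-geometric proofs in rank one. Mok \cite{Mok} treats ball quotients by arbitrary lattices (see also Baldi-Ullmo \cite{BU}, by Hodge theory). Labourie and Mozes \cite{LM} use Ratner's theorem to find the topological closure of $\pi(Y)$ in a compact ball quotient. In any rank, Chan and Mok \cite{CM} show without the Deligne-Andr\'e theorem that bi-algebraic subvarieties of compact quotients are totally geodesic.

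\item[(d)] The proof below keeps one short argument of \cite{BCFN}, which we give in full, and does without the rest of (b). The first input is proved directly from the inequalities of Cauchy and Harnack. The second is never needed. The third is replaced by Stokes' formula on a curve and a few lines on Lie algebras. Thus no o-minimality, Hodge theory, differential Galois theory or reduction theory is used, and there is no induction and no decomposition into simple factors. Arithmeticity serves only to make $S$ algebraic: the proof applies to every torsion-free discrete subgroup of $\mathrm{Aut}^0(\cD)$ with quasi-projective quotient.
\end{itemize}
\end{rems}

\subsection{Motivation: special points.}
The Andr\'e-Oort conjecture describes the subvarieties of a Shimura variety in which special points are Zariski dense. Its proof, completed in \cite{PST}, produces positive-dimensional algebraic subvarieties of $\cD$ inside $\pi^{-1}V$, and Theorem~\ref{AL} turns them into weakly special subvarieties of $V$. The present paper shows that this step needs only classical complex geometry.

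\subsection{Strategy of the proof of Theorem~\ref{AL}.}
Let $Y$ be irreducible and let $V$ be the Zariski closure of $\pi(Y)$. Every geodesic of $\cD$ is an integral curve of a Killing field, its \emph{infinitesimal transvection}. We construct a Lie algebra $\fh$ of vector fields tangent to an open piece of $\pi^{-1}V$, and we show that $\fh$ contains the infinitesimal transvection of every geodesic tangent to that piece. The piece is then totally geodesic.

As recalled in section~\ref{not}, we may regard $\cD$ as a subset of some $\PP^{m-1}$ and assume that $\Gamma$ is a torsion-free subgroup of $\SL_m(\CC)$.

\smallskip
(i) In section~\ref{sec:frame} we show that the multivalued inverse of $\pi$ comes from a linear differential system with algebraic coefficients.

\begin{theor}\label{frame}
Every point of $S$ has a Zariski open neighbourhood $U$ with a holomorphic map $W:\pi^{-1}U\to\GL_m(\CC)$ such that:
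\begin{itemize}
\item[(a)] $W(\gamma z)=\gamma W(z)$ for all $\gamma\in\Gamma$;
\item[(b)] the first column of $W(z)$ spans the line $z\in\PP^{m-1}$;
\item[(c)] $W^{-1}dW=\pi^*A$ for a matrix $A$ of regular algebraic $1$-forms on $U$.
\end{itemize}
\end{theor}

\begin{rem}
The matrix $W$ is a Wronskian, as in the classical theory of differential equations for modular forms. The statement is known from the sources in Remark~\ref{history}(b). The point is that it follows from the boundedness of $\cD$, with no information on the cusps of $S$.
\end{rem}

(ii) Let $Z$ be a smooth connected quasi-projective variety and $\varphi:Z\to S$ a morphism. A \emph{lift} of $\varphi$ is a connected component $\wt Z$ of $Z\times_S\cD$, with its projection $x:\wt Z\to\cD$. Its stabiliser $\Gamma_Z\subset\Gamma$ is the \emph{monodromy group}, and $Z=\Gamma_Z\backslash\wt Z$. In section~\ref{sec:group} we take for $Z$ an open subset of the Zariski closure of $\{(\pi(z),W(z)):z\in Y\cap\pi^{-1}U\}$ and prove:

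\begin{theor}\label{group}
Let $Y\subset\cD$ be an irreducible algebraic subvariety and $V$ the Zariski closure of $\pi(Y)$. There exist a smooth connected quasi-projective variety $Z$, a submersive morphism $\varphi:Z\to V^{\sm}$, a lift $x:\wt Z\to\cD$ and a connected complex Lie subgroup $H\subset\GL_m(\CC)$, with Lie algebra $\fh$, such that:
\begin{itemize}
\item[(a)] $\Gamma_Z\subset H$;
\item[(b)] every element of $\fh$, seen as a vector field on $\PP^{m-1}$, is tangent to the open subset $x(\wt Z)$ of the manifold $\pi^{-1}(V^{\sm})$.
\end{itemize}
\end{theor}

\begin{rem}
The construction of $\fh$ as the constant image of a connection form is the idea taken from \cite{BCFN}. For algebraic groups it goes back to Ax \cite{Ax2}. A version with no hypothesis on the Galois group, due to Gogolok and Kowalski, is announced in \cite[Theorem 4.1]{Ko}.
\end{rem}

(iii) In section~\ref{sec:trans} we prove the following general fact. It applies directly to the group $H$ above, which is not known to be closed, let alone algebraic or semisimple. This is why we never have to identify $H$ or the monodromy group of $V$.

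\begin{theor}\label{trans}
Let $Z$ be a smooth connected quasi-projective variety and $x:\wt Z\to\cD$ a lift of a morphism $Z\to S$. Let $H\subset\GL_m(\CC)$ be a connected complex Lie subgroup containing $\Gamma_Z$. Then for every tangent vector $\xi$ of $\wt Z$, the Lie algebra $\fh$ of $H$ contains the infinitesimal transvection of $dx(\xi)$.
\end{theor}

\begin{rem}
The proof is modelled on the use of plurisubharmonic functions in the theorem of the fixed part \cite{Gr}, \cite{Sch}. The function we use, and its convexity, are those of Kempf and Ness \cite{KN}.
\end{rem}

(iv) Section~\ref{final} puts Theorems~\ref{group} and~\ref{trans} together.

\section{Notations}\label{not}

The facts on symmetric domains in this list can be found in \cite[Ch.~IV, VI, VIII]{He} and \cite{Wo}.
\begin{itemize}
\item The domain $\cD\subset\CC^N$ is convex and stable under $z\mapsto\lambda z$ for $|\lambda|=1$. It carries the Bergman metric, which is K\"ahler. Its complex structure is denoted by $J$.

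\item $G=\mathrm{Aut}^0(\cD)$ is the identity component of the group of biholomorphisms. It is semisimple and acts transitively by isometries. Its Lie algebra is $\fg$.

\item $\fg=\fk_z\oplus\fp_z$ is the Cartan decomposition at $z\in\cD$. Evaluation at $z$ identifies $\fp_z$ with the real tangent space $T_z\cD$. The element $X\in\fp_z$ corresponding to a tangent vector is its \emph{infinitesimal transvection}, and $s\mapsto\exp(sX)z$ is the geodesic with that initial velocity. There is an element $\zeta\in\fk_z$ with $JX=[\zeta,X]$ for all $X\in\fp_z$.

\item A totally geodesic complex submanifold with tangent space $T\subset\fp_z$ at $z$ coincides near $z$ with a geodesic subdomain, namely $\exp(T)z$.

\item The compact dual $\check\cD$ is a flag variety which contains $\CC^N$ as a Zariski open subset, and to which the action of $G$ extends. Let $\sigma_1,\dots,\sigma_m$ be a basis of the sections of the very ample line bundle $\Lambda^NT\check\cD$. It gives an embedding $\check\cD\subset\PP^{m-1}$. Letting $G$ act on the dual $\CC^m$ of this space of sections, we regard $G$ as a subgroup of $\GL_m(\CC)$. It lies in $\SL_m(\CC)$, being connected and semisimple. By construction the map
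\begin{equation}\label{ev}
\Lambda^NT^*\check\cD\longrightarrow\CC^m,\qquad
\eta\longmapsto\bigl(\langle\sigma_k,\eta\rangle\bigr)_{1\le k\le m}
\end{equation}
is $G$-equivariant, and sends a non-zero $\eta$ over $z$ to a generator of the line $z$.

\item We assume that $\Gamma$ is torsion-free and contained in $G$, so that $S$ is smooth and $\pi$ is a covering. This is enough for Theorem~\ref{AL}(i). Indeed $\Gamma$ has a subgroup $\Gamma'$ of finite index with these properties. The morphism $\Gamma'\backslash\cD\to S$ is finite, so it takes Zariski closures to Zariski closures and weakly special subvarieties to weakly special subvarieties. The deduction of (ii) from (i) will not use the assumption.

\item Lie subgroups need not be closed. The smooth locus of a variety $V$ is $V^{\sm}$. The unit disc is $\BB$ and the upper half-plane is $\HH$.
\end{itemize}

\section{The Wronskian of the uniformisation: proof of Theorem~\ref{frame}.}\label{sec:frame}

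Fix $z_0\in\cD$. Choose a Zariski open neighbourhood $U$ of $\pi(z_0)$ and regular functions $t_1,\dots,t_N$ on $U$ whose differentials are everywhere independent. Let $\partial_1,\dots,\partial_N$ be the dual vector fields. We use the same letters for the pull-backs to $\pi^{-1}U$, which are $\Gamma$-invariant.

Let $\psi:\pi^{-1}U\to\CC^m$ be the image of $dt_1\wedge\dots\wedge dt_N$ under \eqref{ev}. Then $\psi(z)$ spans the line $z$, and
\begin{equation}\label{equiv}
(\partial^\beta\psi)(\gamma z)=\gamma\,(\partial^\beta\psi)(z)
\end{equation}
for all $\gamma\in\Gamma$ and all multi-indices $\beta$. On $\CC^N$ we have $\sigma_k=P_k(z)\,\partial/\partial z_1\wedge\dots\wedge\partial/\partial z_N$ for linearly independent polynomials $P_k$, so that
\begin{equation}\label{psi}
\psi=\det(\partial t/\partial z)\cdot\bigl(P_k(z)\bigr)_{1\le k\le m}.
\end{equation}

\begin{lem}\label{wronskian}
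For all multi-indices $\beta_1,\dots,\beta_m$, the determinant $\Delta=\det(\partial^{\beta_1}\psi,\dots,\partial^{\beta_m}\psi)$ is the pull-back of a regular function on $U$.
\end{lem}

\begin{proof}
By \eqref{equiv} and $\det\gamma=1$, the function $\Delta$ descends to a holomorphic function on $U$. It suffices to show that it is rational. Let $\ol U$ be any normal projective compactification of $U$. By the theorems of Levi and Chow, a meromorphic function on the complement of an algebraic subset of codimension at least two in $\ol U$ is rational \cite[Ch.~9, \S5]{GR}. So we need only extend $\Delta$ meromorphically near a point where $\ol U$ is smooth and $\ol U\setminus U$ is a smooth divisor.

Choose analytic coordinates $(q,w)\in\BB\times\BB^{N-1}$ centred at such a point, in which $U$ is given by $q\neq0$. Put $q=\exp(2\pi i\tau)$. The resulting map $\HH\times\BB^{N-1}\to U$ lifts to a local biholomorphism
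\[
z:\HH\times\BB^{N-1}\longrightarrow\cD\subset\CC^N .
\]
Its Jacobian determinant $j(\tau,w)$ has no zero.

The map $z$ is bounded. By Cauchy's inequalities each of its partial derivatives is bounded on the set $\{\Imm\tau>1,\ |w|\le\frac12\}$. In particular $|j|<c$ there for some constant $c$. For fixed $w$, the function $h=\log(c/|j|)$ is therefore positive and harmonic on the half-plane $\Imm\tau>1$. Harnack's inequality for this half-plane gives
\[
h(\tau,w)\le 2\Imm\tau\cdot h(2i,w)\qquad\text{on }\
\Sigma=\{|\Ree\tau|\le\tfrac12,\ \Imm\tau\ge2,\ |w|\le\tfrac12\}.
\]
As $h(2i,w)$ is bounded for $|w|\le\frac12$, we get $1/j=O(|q|^{-a})$ on $\Sigma$ for some $a$.

Let $R$ be the ring of functions on $\HH\times\BB^{N-1}$ generated by $1/q$, by $1/j$, by the holomorphic functions of $(q,w)\in\BB^N$, and by the components of $z$ and their partial derivatives of all orders. We have shown that every element of $R$ is $O(|q|^{-k})$ on $\Sigma$ for some integer $k$. The $t_i$ and the coefficients of the $\partial_i$ in the coordinates $(q,w)$ have at worst poles along $q=0$, and $\partial/\partial q=(2\pi iq)^{-1}\partial/\partial\tau$. Hence $R$ is stable under the $\partial_i$ and contains
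\[
\det(\partial t/\partial z)=j^{-1}\det\bigl(\partial t/\partial(\tau,w)\bigr).
\]
By \eqref{psi} it contains $\Delta$. Thus $q^k\Delta$ is bounded near $(q,w)=0$ for some $k$, and it extends holomorphically by Riemann's theorem.
\end{proof}

By \eqref{psi} the components of $\psi$ are linearly independent germs at $z_0$. Hence the vectors $\partial^\beta\psi(z_0)$ span $\CC^m$. Since $\psi(z_0)\ne0$, we can choose multi-indices such that
\[
W=(\psi,\partial^{\beta_2}\psi,\dots,\partial^{\beta_m}\psi)
\]
is invertible at $z_0$. By Lemma~\ref{wronskian}, $\det W$ is a regular function on $U$, and we remove its zeros from $U$. Properties (a) and (b) hold by construction. By Cramer's rule each entry of $W^{-1}\partial_iW$ has the form $\Delta/\det W$ with $\Delta$ as in the lemma. This gives (c). \qed

\section{The group attached to an algebraic subvariety: proof of Theorem~\ref{group}.}\label{sec:group}

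\subsection{The variety $Z$}
Let $\ol Y$ be the Zariski closure of $Y$ in $\PP^{m-1}$. Because $Y$ is algebraic, $\ol Y$ is irreducible of the same dimension $n$ as $Y$. So $Y$ contains a non-empty connected open subset $Y_0$ of the manifold $\ol Y^{\sm}$. After shrinking $Y_0$ we have $\pi(Y_0)\subset U$, with $U$, $W$, $A$ as in Theorem~\ref{frame}. Define
\[
\iota:Y_0\to U\times\GL_m(\CC),\qquad \iota(z)=(\pi(z),W(z)),
\]
and let $Z_1$ be the Zariski closure of its image. By the identity theorem, $V$ and $Z_1$ are irreducible, and every non-empty open subset of $Y_0$ has Zariski dense image in each of them.

For $(s,u)\in U\times\GL_m(\CC)$ put $\varphi(s,u)=s$, and let $y(s,u)\in\PP^{m-1}$ be the line spanned by the first column of $u$. Then $\varphi\circ\iota=\pi$ and $y\circ\iota=\mathrm{id}$. Hence $\varphi$ and $y$ restrict to dominant morphisms $Z_1\to V$ and $Z_1\to\ol Y$. By generic smoothness there is a smooth dense Zariski open subset $Z\subset Z_1$ such that $y(Z)\subset\ol Y^{\sm}$ and $\varphi$ restricts to a submersion $Z\to V^{\sm}$. Shrinking $Y_0$ again, we assume $\iota(Y_0)\subset Z$.

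Let $\wt Z$ be the connected component of
\[
Z\times_S\cD=\{(x,u)\in\cD\times\GL_m(\CC):(\pi(x),u)\in Z\}
\]
which contains $\wt Y_0=\{(z,W(z)):z\in Y_0\}$. The group $\Gamma_Z$ acts on it through the coordinate $x$. Define a holomorphic map
\[
g:\wt Z\to\GL_m(\CC),\qquad g(x,u)=W(x)u^{-1}.
\]
By Theorem~\ref{frame}(a) and (b),
\begin{equation}\label{g}
g=1\ \text{ on }\wt Y_0,\qquad g\circ\gamma=\gamma g\ \text{ for }\gamma\in\Gamma_Z,\qquad x=g\cdot y .
\end{equation}
By Theorem~\ref{frame}(c), the form
\[
\omega=g^{-1}dg=uAu^{-1}-du\,u^{-1}
\]
is the pull-back of an \emph{algebraic} matrix-valued $1$-form on $Z$, which we also call $\omega$.

\subsection{The kernel and the image of $\omega$}

\begin{lem}\label{kernel}
For every $p\in Z$ the map $dy:\ker\omega_p\to T_{y(p)}\ol Y$ is bijective.
\end{lem}

\begin{proof}
We have $x=g\cdot y$ and $u=g^{-1}W(x)$. A tangent vector killed by $dg$ and $dy$ is thus killed by $dx$ and $du$, and is zero. So the map is injective. The set of $p$ with $\dim\ker\omega_p\ge n$ is Zariski closed in $Z$. It contains $\iota(Y_0)$, because $g$ is constant on the $n$-dimensional manifold $\wt Y_0$. It is therefore all of $Z$.
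\end{proof}

\begin{lem}\label{image}
The image of $\omega_p$ is a complex Lie subalgebra $\fh\subset\mathfrak{gl}_m(\CC)$ independent of $p\in Z$.
\end{lem}

\begin{proof}
By Lemma~\ref{kernel}, $g$ has constant rank. Fix $p_0\in\wt Y_0$. Some neighbourhood $O$ of $p_0$ in $\wt Z$ is mapped by $g$ submersively onto a complex submanifold $B$ of $\GL_m(\CC)$ passing through $1$. Put $\fh=T_1B$. At every point of $O\cap\wt Y_0$ we have $g=1$, so the image of $\omega$ there is $\fh$. These points project to a Zariski dense subset of $Z$. Hence $\omega$ takes its values in $\fh$ everywhere. Its rank is constant, so its image is $\fh$ everywhere. Finally $d\omega$ also takes its values in $\fh$, and the Maurer-Cartan equation $d\omega(\xi,\xi')=-[\omega(\xi),\omega(\xi')]$ shows that $[\fh,\fh]\subset\fh$.
\end{proof}

\subsection{Proof of Theorem~\ref{group}}
Let $H$ be the connected Lie subgroup with Lie algebra $\fh$. The map $g$ is tangent to the foliation of $\GL_m(\CC)$ by the cosets $aH$. Since $\wt Z$ is connected and $g(p_0)=1$, it follows that $g(\wt Z)\subset H$. For $\gamma\in\Gamma_Z$ we get $\gamma=g(\gamma p_0)\in H$. This proves (a).

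Let $X\in\fh$ and $p\in\wt Z$. As $g(p)\in H$, Lemma~\ref{image} gives $\xi\in T_p\wt Z$ with $\omega(\xi)=g(p)^{-1}Xg(p)$, that is, $dg(\xi)=Xg(p)$. By Lemma~\ref{kernel} we can add an element of $\ker\omega$ to $\xi$ so that $dy(\xi)=0$. Differentiating the relation $x=g\cdot y$ of \eqref{g}, we find that $dx(\xi)$ is the value of the vector field $X$ at $x(p)$. This proves (b). \qed

\section{Monodromy and transvections: proof of Theorem~\ref{trans}.}\label{sec:trans}

Let $L$ be the Zariski closure of $H$ in $\GL_m(\CC)$ and $\fl$ its Lie algebra. We first show that the transvections lie in $\fl$, and then pass from $\fl$ to $\fh$.

\subsection{A convex function}

\begin{lem}\label{convex}
There is a smooth function $f:\cD\to\RR$ such that:
\begin{itemize}
\item[(a)] the form $df$ is invariant under $G\cap L$ and bounded for the Bergman metric;
\item[(b)] for $z\in\cD$ and $X\in\fp_z$ we have $\Hess_z f(X,X)\ge0$, with equality only if $X\in\fl$.
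\end{itemize}
\end{lem}

\begin{proof}
By Chevalley's theorem \cite[Theorem 5.1]{Bo}, the algebraic subgroup $L$ is the stabiliser of a line $\CC v$ in a finite-dimensional rational representation $F$ of $\GL_m(\CC)$. Choose a Hermitian product on $F$ invariant under the compact real form $\fk_0\oplus i\fp_0$ of $\fg\otimes\CC$. The stabiliser of $0$ in $G$, which is connected, then acts by unitary operators, and $\fp_0$ acts by Hermitian operators. So we may define
\[
f(a\cdot0)=\log\|a^{-1}v\|\qquad(a\in G).
\]
An element of $G\cap L$ multiplies $v$ by a scalar. It thus changes $f$ by a constant and preserves $df$.

Write $z=a\cdot0$ and $X=aX_0a^{-1}$ with $X_0\in\fp_0$, and put $v'=a^{-1}v/\|a^{-1}v\|$. Along the geodesic defined by $X$ we have
\[
f(\exp(sX)z)=f(z)+\log\|\exp(-sX_0)v'\| .
\]
Differentiating once and twice at $s=0$ gives
\[
df_z(X)=-\langle X_0v',v'\rangle,\qquad
\Hess_z f(X,X)=2\bigl(\|X_0v'\|^2-\langle X_0v',v'\rangle^2\bigr).
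\]
The tangent vectors $X$ and $X_0$ have the same length, so the first formula shows that $df$ is bounded. By the Cauchy-Schwarz inequality the second expression is non-negative, and vanishes only if $X_0v'\in\CC v'$. In that case $Xv\in\CC v$, so $\exp(sX)\in L$ for all $s$, and $X\in\fl$.
\end{proof}

\subsection{Stokes' formula on a curve}

\begin{lem}\label{stokes}
For every tangent vector $\xi$ of $\wt Z$, the infinitesimal transvection $X$ of $dx(\xi)$ lies in $\fl$.
\end{lem}

\begin{proof}
Since $\Gamma_Z\subset G\cap L$, the $1$-form $x^*(-df\circ J)$ descends to a form $\alpha$ on $Z$. As $J$ is parallel and $x$ is holomorphic,
\begin{equation}\label{levi}
d\alpha(\xi,J\xi)=\Hess f(X,X)+\Hess f(JX,JX)\ \ge\ 0 .
\end{equation}
Choose a smooth connected locally closed algebraic curve $C\subset Z$ tangent to the image of $\xi$; a component of the preimage of a line under \'etale coordinates will do. Since \eqref{levi} holds for all tangent vectors, $d\alpha$ is non-negative on $C$.

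The curve $C$ is a compact Riemann surface minus finitely many points. Around each of these choose a coordinate $q\in\BB$. Let $C_r$ be the complement in $C$ of the discs $|q|<\exp(-2\pi r)$, for $r$ large. Putting $q=\exp(2\pi i\tau)$, lifting to $\wt Z$ and applying $x$, we obtain a holomorphic map $\HH\to\cD$ for each puncture. Such a map is Lipschitz for the Poincar\'e and Bergman metrics. (This is the Schwarz lemma: by homogeneity it suffices to bound the derivative at $0$ of a holomorphic map $(\BB,0)\to(\cD,0)$, which Cauchy's inequality does.) The boundary circle of $C_r$ is the image of the segment $[ir,ir+1]$, whose Poincar\'e length is $1/r$. As $df$ is bounded,
\[
\int_{C_r}d\alpha=\int_{\partial C_r}\alpha=O(1/r).
\]
Letting $r\to\infty$, we see that $d\alpha$ vanishes on $C$. By \eqref{levi} and Lemma~\ref{convex}(b), $X\in\fl$.
\end{proof}

\subsection{Commutators}
The first of the next two lemmas is due to Chevalley (cf.\ \cite[\S7]{Bo}).

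\begin{lem}\label{comm1}
We have $[\fl,\fl]\subset\fh$.
\end{lem}

\begin{proof}
Let $\fa\supset\fh$ be a complex subspace of $\mathfrak{gl}_m(\CC)$ with $[\fh,\fa]\subset\fh$. The connected group $H$, acting by conjugation, preserves $\fa$ and $\fh$ and acts trivially on $\fa/\fh$. These conditions are Zariski closed, so they hold for $L$. Hence $[\fl,\fa]\subset\fh$. Apply this first to $\fa=\fh$ and then to $\fa=\fl$.
\end{proof}

\begin{lem}\label{comm2}
Let $T\subset\fp_z$ be a real subspace with $JT=T$, and $\fm\subset\fg$ the real Lie algebra it generates. Then $T\subset[\fm,\fm]$.
\end{lem}

\begin{proof}
The algebra $\fm$ is stable under the Cartan involution at $z$, so the Killing form $\kappa$ of $\fg$ is non-degenerate on it. It is thus enough to show that every $c\in\fm$ orthogonal to $[\fm,\fm]$ is orthogonal to $T$. For $a,b\in\fm$ we have $\kappa([c,a],b)=\kappa(c,[a,b])=0$, so $c$ is central in $\fm$. For $X\in T$ it follows that
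\[
\kappa(JX,c)=\kappa([\zeta,X],c)=\kappa(\zeta,[X,c])=0 .
\]
Since $JT=T$, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{trans}}
Let $p\in\wt Z$, and let $T\subset\fp_{x(p)}$ be the subspace corresponding to $dx(T_p\wt Z)$. It is stable under $J$ because $x$ is holomorphic. By Lemma~\ref{stokes} it lies in $\fl$, and so does the Lie algebra $\fm$ it generates. Lemmas~\ref{comm2} and~\ref{comm1} give $T\subset[\fm,\fm]\subset[\fl,\fl]\subset\fh$. \qed

\section{End of the proof of Theorem~\ref{AL}.}\label{final}

\begin{proof}[Proof of (i)]
We may assume that $Y$ is irreducible. Let $V$, $\wt Z$ and $H$ be as in Theorem~\ref{group}, and put $M=x(\wt Z)$. This is an open subset of $\pi^{-1}(V^{\sm})$, and $x:\wt Z\to M$ is a submersion. Let $z\in M$, and let $X$ be the infinitesimal transvection of a vector of $T_zM$. By Theorem~\ref{group}(a) and Theorem~\ref{trans}, $X\in\fh$. By Theorem~\ref{group}(b), the vector field $X$ is everywhere tangent to $M$. So the geodesic $\exp(sX)z$ stays in $M$ for small $s$. Hence $M$ is totally geodesic.

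Near one of its points, $M$ therefore coincides with a geodesic subdomain $\cD'$. By the identity theorem $\cD'\subset\pi^{-1}V$. As $\dim\cD'=\dim V$, it is an irreducible component of $\pi^{-1}V$. The group $\Gamma$ permutes these components transitively, because $V^{\sm}$ is connected. Thus $V=\pi(\cD')$ is weakly special.
\end{proof}

\begin{proof}[Proof of (ii)]
If $V'=\pi(\cD')$ is weakly special, the analytic set $\pi^{-1}V'$ is the countable union of the $\gamma\cD'$, $\gamma\in\Gamma$. These are therefore its irreducible components. Each of them maps onto $V'$, and is algebraic by Lemma~\ref{linear} below.

Let $Y$ be a maximal irreducible algebraic subvariety of $\pi^{-1}V$. By (i), $\pi(Y)$ lies in a weakly special subvariety of $V$, hence in a maximal one $V'$. Then $Y$ lies in a component of $\pi^{-1}V'$, and equals it by maximality.

Conversely, let $V'$ be a maximal weakly special subvariety of $V$ and $\cD'$ a component of $\pi^{-1}V'$. Suppose that $\cD'\subset Y\subset\pi^{-1}V$ with $Y$ irreducible algebraic. The Zariski closure of $\pi(Y)$ is weakly special by (i), and lies between $V'$ and $V$. So it equals $V'$. Hence $Y\subset\pi^{-1}V'$, and $Y=\cD'$.
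\end{proof}

\appendix

\section{Geodesic subdomains}

The following classical fact was used only for part (ii) of Theorem~\ref{AL}.

\begin{lem}\label{linear}
Every geodesic subdomain $\cD'$ is an irreducible algebraic subvariety of $\cD$.
\end{lem}

\begin{proof}
Choose $a\in G$ such that $\cD''=a\cD'$ contains $0$, and let $E\subset\CC^N$ be its tangent space at $0$. The rotations $z\mapsto\lambda z$, $|\lambda|=1$, are isometries which fix $0$ and preserve $E$. They therefore preserve $\cD''$. Let $z\in\cD''$. The relation $\lambda z\in\cD''$ holds for $|\lambda|=1$, hence for $|\lambda|\le1$ by the identity theorem. Differentiating at $\lambda=0$ gives $z\in E$. So $\cD''$ is a closed submanifold of the convex set $\cD\cap E$, of the same dimension, and $\cD''=\cD\cap E$. Consequently $\cD'=\cD\cap a^{-1}\ol E$, where $\ol E$ is the Zariski closure of $E$ in $\check\cD$.
\end{proof}

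\end{document}
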